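\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}_0}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vt}{\vartheta}
\newcommand{\en}[2]{[\![#1]\!]_{#2}}

\title{A Direct Proof of the Moderate Deviation Principle for 2-D Stochastic Navier-Stokes Equations with Multiplicative L\'evy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

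\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the moderate deviation principle of Dong, Xiong, Zhai and Zhang for two-dimensional Navier-Stokes equations with multiplicative L\'evy noise. A single stopped energy estimate shows that the rescaled solution is exponentially close to a linear function of finitely many Poisson integrals. The theorem then follows from the finite-dimensional G\"artner-Ellis theorem. No variational representation, controlled stochastic equation or compact embedding is needed.
\end{abstract}

\noindent\textbf{AMS Subject Classification:} Primary 60H15; Secondary 60F10, 35R60.

\smallskip
\noindent\textbf{Key Words:} Moderate deviations; Navier-Stokes equations; Poisson random measures; Exponential approximation.

\section{Introduction}

Let $D\subset\rr^2$ be a bounded domain with regular boundary. The velocity $u$ and pressure $p$ of an incompressible fluid in $D$, with viscosity $\nu>0$ and external force $f$, obey
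\[
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0,\qquad u|_{\partial D}=0 .
\]
Let $V$ be the space of divergence-free fields in $H^1_0(D;\rr^2)$, with norm $\|v\|=\|\nabla v\|_{L^2}$. Let $H$ be its closure in $L^2(D;\rr^2)$, with norm $|\cdot|$ and inner product $\langle\cdot,\cdot\rangle$. Then $V\subset H\subset V'$, and we write $(\cdot,\cdot)$ for the duality between $V'$ and $V$. Define $A:V\to V'$ and $B:V\times V\to V'$ by
\[
(Au,w)=\nu\int_D\nabla u:\nabla w\,dx,\qquad (B(u,v),w)=\int_D\big((u\cdot\nabla)v\big)\cdot w\,dx,
\]
and put $B(u)=B(u,u)$. On a fixed interval $[0,T]$ the equation becomes
\begin{equation}\label{NSE}
du^0+\big(Au^0+B(u^0)\big)dt=f\,dt,\qquad u^0(0)=u_0\in H.
\end{equation}
Its perturbation by a small multiplicative L\'evy noise is
\begin{equation}\label{SNSE}
du^\e+\big(Au^\e+B(u^\e)\big)dt=f\,dt+\e\int_\X G(u^\e(t-),y)\,\widetilde N^{\e^{-1}}(dt\,dy),\qquad u^\e(0)=u_0 .
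\end{equation}
Here $\vt$ is a $\sigma$-finite measure on a locally compact Polish space $\X$, and $\vt_T=dt\otimes\vt$. The Poisson random measure $N^{\e^{-1}}$ on $\X_T=[0,T]\times\X$ has intensity $\e^{-1}\vt_T$, and $\widetilde N^{\e^{-1}}=N^{\e^{-1}}-\e^{-1}\vt_T$. A moderate deviation principle (MDP) for $u^\e$ is a large deviation principle (LDP), as $\e\to0$, for
\begin{equation}\label{Y}
Y^\e=\frac{u^\e-u^0}{a(\e)},\qquad\text{where}\quad 0<a(\e)\to0,\quad \frac{\e}{a^2(\e)}\to0 .
\end{equation}

Large deviations for the two-dimensional equations were obtained in \cite{SS} for Gaussian noise and in \cite{XZ,ZZ} for L\'evy noise. The MDP for Gaussian noise is in \cite{WZZ}. For additive L\'evy noise, Wang and Zhai \cite{WZ} derived an MDP from exponential estimates and moderate deviations for L\'evy processes.

The MDP for \eqref{SNSE} is due to Dong, Xiong, Zhai and Zhang \cite{DXZZ}. They verify the weak convergence criterion of Budhiraja, Dupuis and Ganguly \cite{BDG}, which rests on a variational representation for functionals of a Poisson random measure. Ganguly and Sundar \cite{GS} apply the same method to a class of fluid models, in the space $D([0,T],V')$. The most economical earlier proof that we know is that of Li, Shang and Wang \cite{LSW}. Using a variant of the criterion from \cite{LSZZ}, they remove the tightness arguments and the compactness of $V\subset H$, and they weaken the integrability assumption on $G$. Their proof still needs the variational representation, the Yamada-Watanabe and Girsanov theorems to identify the controlled equation, estimates for controls of small entropy, and uniform moment bounds for the controlled solutions.

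The purpose of this paper is to prove the theorem of \cite{DXZZ} in full without these tools. Let $\cG$ be the solution map of the linearized equation that defines the rate function. We project the rescaled noise onto a finite-dimensional subspace of $L^2(\vt_T)$. This gives a random function $\xi^\e$, essentially a histogram of the noise, and we show that $Y^\e$ is exponentially close to $\cG\xi^\e$. The nonlinearity and the dependence of $G$ on the solution are handled in one energy estimate. Both produce errors with a factor $a(\e)$, which are negligible as long as $Y^\e$ stays bounded. In turn, $Y^\e$ stays bounded as long as it stays close to its linear approximation. A stopping time combines these two observations, so no a priori estimate for $u^\e$ or $Y^\e$ is required.

The general devices are classical. Exponential approximation, time discretization and localization by stopping are explained in \cite[Sections 4.2, 5.1 and 5.6]{DZ}. Approximation of an additive L\'evy noise by a finite-dimensional one was used for evolution equations in \cite{RZ,XZ}. Proposition \ref{prop compact} below is an operator form of the projection argument in \cite[Section 3.1]{LSW}. Apart from the well-posedness of \eqref{NSE} and \eqref{SNSE}, which the statement presupposes, we quote only standard facts, and we state each of them before using it.

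Section 2 proves two exponential estimates and an elementary sufficient condition for an MDP. Section 3 states the theorem and checks this condition.

\section{Preliminaries}

We work on a filtered probability space satisfying the usual conditions, and abbreviate
\[
a=a(\e),\qquad N=N^{\e^{-1}},\qquad \lambda=a^2/\e,\qquad \sigma=\e/a .
\]
Thus $\lambda\to\infty$, $\lambda\sigma=a$ and $\lambda\sigma^2=\e$. The norms of $L^2(\vt_T)$ and $L^2(\vt_T;H)$ are both written $\|\cdot\|_2$. Integrals with no indicated domain are over $\X_T$. For a predictable integrand $\phi$, real or $H$-valued, set
\[
W_t(\phi)=\sigma\int_0^t\!\int_\X\phi(s,y)\,\widetilde N(ds\,dy).
\]
Given $r>0$, we call an event $\Omega_\e$ depending on $\e$ \emph{$r$-rare} if
\[
\limsup_{\e\to0}\lambda^{-1}\log\PP(\Omega_\e)\le-r^2/2 .
\]
The union of a fixed finite number of $r$-rare events is $r$-rare.

\subsection{Exponential estimates for Poisson random measures}

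We use the following facts (see \cite[Sections 2.3 and 5.2]{App}). For deterministic $\chi$,
\begin{equation}\label{Laplace}
\log\EE\, e^{\int\chi\,dN}=\frac1\e\int(e^\chi-1)\,d\vt_T,\qquad
\log\EE\, e^{\int\chi\,d\widetilde N}=\frac1\e\int(e^\chi-1-\chi)\,d\vt_T .
\end{equation}
The first formula holds for $\chi\ge0$ and the second for bounded $\chi\in L^2(\vt_T)$. If $\chi$ is predictable and $\int\chi^2e^{2|\chi|}d\vt_T<\infty$ a.s., then
\begin{equation}\label{expmart}
\exp\Big(\int_0^t\!\int_\X\chi\,d\widetilde N-\frac1\e\int_0^t\!\int_\X(e^\chi-1-\chi)\,d\vt_T\Big)
\end{equation}
is a positive local martingale starting at $1$. Its supremum is therefore at least $x$ with probability at most $1/x$.

Let $\cL$ be the class of measurable functions $k:\X_T\to[0,\infty)$ such that
\[
\int k^2e^{\gamma k}\,d\vt_T<\infty\quad\text{for some }\gamma>0 .
\]
It contains the bounded nonnegative functions in $L^2(\vt_T)$, and every nonnegative measurable function dominated by a member of $\cL$. It is closed under multiplication by positive constants, and under sums because $k_1+k_2\le2\max(k_1,k_2)$.

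\begin{lem}\label{lem exp}
Let $k\in\cL$ and $r>0$.
\begin{itemize}
\item[(i)] Let $\beta>0$ satisfy $\|k\|_2\le\beta$. If $\phi^\e$ is real and predictable, and $|\phi^\e|\le k$ for all small $\e$, then $\{\sup_{t\le T}|W_t(\phi^\e)|\ge r\beta\}$ is $r$-rare.
\item[(ii)] For every $\alpha\in(0,1]$, the event $\{\sigma^2\int k^2\,dN\ge\alpha\}$ is $r$-rare.
\end{itemize}
\end{lem}

\begin{proof}
For fixed $\theta>0$, dominated convergence gives $c_\e:=\int k^2e^{\theta ak}d\vt_T\to\|k\|_2^2$.

(i) For small $\e$ we may take $\chi=\pm\theta a\phi^\e$ in \eqref{expmart}. Since $e^x-1-x\le\frac12x^2e^{|x|}$, the exponent is at least $\pm\lambda\theta W_t(\phi^\e)-\frac12\lambda\theta^2c_\e$. Hence the event has probability at most $2\exp(-\lambda\theta r\beta+\frac12\lambda\theta^2c_\e)$. Choose $\theta=r/\beta$.

(ii) Put $q=\min(\sigma^2k^2,1)$. Since $N$ is a sum of unit masses and $\alpha\le1$, the event implies $\int q\,dN\ge\alpha$. From $q\le\sigma^2k^2$ and $q\le\sigma k$ we get
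\[
e^{\theta\lambda q}-1\le\theta\lambda q\,e^{\theta\lambda q}\le\theta\e k^2e^{\theta ak}.
\]
By \eqref{Laplace} and Markov's inequality, the probability is at most $\exp(-\lambda\theta\alpha+\theta c_\e)$. Choose $\theta=r^2/(2\alpha)$.
\end{proof}

\subsection{A general moderate deviation result}

Call a subspace $E\subset L^2(\vt_T)$ \emph{admissible} if it is finite-dimensional and consists of bounded functions. Given an orthonormal basis $(e_i)$ of $E$, put $\xi^\e_E=\sum_iW_T(e_i)e_i$. Then
\begin{equation}\label{xi}
\int\xi^\e_E\,h\,d\vt_T=W_T(h),\qquad h\in E.
\end{equation}
By \eqref{Laplace} and dominated convergence, for each $h\in E$,
\[
\lambda^{-1}\log\EE\,e^{\lambda W_T(h)}=a^{-2}\int(e^{ah}-1-ah)\,d\vt_T\longrightarrow\tfrac12\|h\|_2^2 .
\]
The G\"artner-Ellis theorem \cite[Theorem 2.3.6]{DZ} says that, in finite dimensions, if these normalized logarithmic moment generating functions converge everywhere to a finite differentiable function, then the LDP holds and the rate function is the Legendre transform of the limit. Therefore
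\begin{equation}\label{GE}
\xi^\e_E\text{ satisfies the LDP in $E$ with speed $\lambda^{-1}$ and rate function }\tfrac12\|\cdot\|_2^2 .
\end{equation}
In particular, $\{\|\xi^\e_E\|_2\ge r\}$ is $r$-rare.

Let $\U=D([0,T],H)\cap L^2([0,T],V)$. For $x\in\U$ define
\[
\en{x}{t}^2=\sup_{s\le t}\Big(|x(s)|^2+\nu\int_0^s\|x(l)\|^2dl\Big).
\]
This is nondecreasing and right-continuous in $t$. The norm $\en{\cdot}{T}$ makes $\U$ a Banach space, and boundedness and compactness of operators will refer to this norm. The LDP is stated for the usual topology of $\U$, generated by the Skorokhod topology and that of $L^2([0,T],V)$. This topology is weaker than the norm topology.

\medskip
\noindent\textbf{Condition MDP.} The $\U$-valued random variables $Y^\e$ and the map $\cG:L^2(\vt_T)\to\U$ satisfy:
\begin{itemize}
\item[(M1)] $\cG$ is a compact linear operator.
\item[(M2)] For all $r,\delta>0$ and every bounded $\psi\in L^2(\vt_T)$, there is an admissible $E\ni\psi$ such that $\{\en{Y^\e-\cG\xi^\e_E}{T}\ge\delta\}$ is $r$-rare.
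\end{itemize}

\begin{thm}\label{thm general}
Under Condition MDP, the function
\[
I(\eta)=\inf\big\{\tfrac12\|\psi\|_2^2:\ \cG\psi=\eta\big\},\qquad\inf\emptyset=\infty,
\]
has compact level sets. For every closed $F\subset\U$ and every open $O\subset\U$,
\[
\limsup_{\e\to0}\lambda^{-1}\log\PP(Y^\e\in F)\le-\inf_FI,\qquad
\liminf_{\e\to0}\lambda^{-1}\log\PP(Y^\e\in O)\ge-\inf_OI .
\]
\end{thm}

\begin{proof}
When $I(\eta)<\infty$ the infimum is attained, since it is taken over a closed affine subspace. Hence $\{I\le r^2/2\}$ is the image under $\cG$ of the closed ball of radius $r$. The ball is weakly sequentially compact, so its image is norm compact by (M1).

For the upper bound we may assume that $F\ne\emptyset$ and $\inf_FI>0$. Take $r>0$ with $r^2/2<\inf_FI$. The norm distance $\delta$ between $F$ and the compact set $\{I\le r^2/2\}$ is positive. With $E$ given by (M2) for $\psi=0$,
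\[
\{Y^\e\in F\}\subset\{\|\xi^\e_E\|_2\ge r\}\cup\{\en{Y^\e-\cG\xi^\e_E}{T}\ge\delta\},
\]
so $\{Y^\e\in F\}$ is $r$-rare. Now let $r^2/2\uparrow\inf_FI$.

For the lower bound we must show that the lower limit is at least $-\frac12\|\psi\|_2^2$ whenever $\cG\psi\in O$. Bounded functions are dense in the open set $\cG^{-1}(O)$, so we may assume that $\psi$ is bounded. Choose $\delta>0$ so that $O$ contains the norm ball of radius $2\delta$ around $\cG\psi$. Fix $r>\|\psi\|_2$ and take $E\ni\psi$ from (M2). Then
\[
\PP(Y^\e\in O)\ge\PP\big(\en{\cG(\xi^\e_E-\psi)}{T}<\delta\big)-\PP\big(\en{Y^\e-\cG\xi^\e_E}{T}\ge\delta\big).
\]
By \eqref{GE}, the first probability on the right is at least $\exp(-\frac\lambda2\|\psi\|_2^2-o(\lambda))$. The second is at most $\exp(-\frac\lambda2r^2+o(\lambda))$, which is negligible in comparison.
\end{proof}

\section{Moderate Deviation Principles}

We need two standard properties of the nonlinearity \cite[Chapters II and III]{Temam}: for $u,v,w\in V$,
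\begin{equation}\label{B}
(B(u,v),w)=-(B(u,w),v),\qquad \|B(u,v)\|_{V'}^2\le4\,|u|\,\|u\|\,|v|\,\|v\| .
\end{equation}
The hypotheses are those of \cite{DXZZ}.

\medskip
\noindent\textbf{Condition A.} The force $f$ lies in $L^2([0,T],V')$. The map $G:H\times\X\to H$ is measurable, and there are nonnegative $L_G,M_G\in L^2(\vt)$ such that, for $x,x'\in H$ and $y\in\X$,
\[
|G(x,y)-G(x',y)|\le L_G(y)|x-x'|,\qquad |G(x,y)|\le M_G(y)(1+|x|).
\]

Under Condition A, equation \eqref{NSE} has a unique solution $u^0\in C([0,T],H)\cap L^2([0,T],V)$. Equation \eqref{SNSE} has a unique adapted solution with paths in $\U$, and $\EE\sup_t|u^\e(t)|^2<\infty$. See \cite{Temam,BLZ,BPZ}.

\medskip
\noindent\textbf{Condition B.} For $h=L_G$ and $h=M_G$ there is $\gamma>0$ such that $\int_\Gamma e^{\gamma h^2}d\vt<\infty$ whenever $\vt(\Gamma)<\infty$.

\medskip
We use this condition only through its consequence
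\begin{equation}\label{inL}
L_G,\,M_G\in\cL .
\end{equation}
To see \eqref{inL}, note that $h^2e^h\le eh^2$ on $\{h\le1\}$, while $h^2e^h\le c_\gamma e^{\gamma h^2}$ on the set $\{h>1\}$, which has finite measure.

\begin{thm}[Dong, Xiong, Zhai and Zhang]\label{thm main}
Assume Conditions A and B. Then the family $\{Y^\e\}$ in \eqref{Y} satisfies the LDP in $D([0,T],H)\cap L^2([0,T],V)$ with speed $\e/a^2(\e)$ and good rate function $I(\eta)=\inf\frac12\|\psi\|_2^2$. The infimum is over those $\psi\in L^2(\vt_T)$ for which
\begin{equation}\label{skeleton}
\frac{d\eta}{dt}+A\eta+B(\eta,u^0)+B(u^0,\eta)=\int_\X G(u^0(t),y)\psi(t,y)\,\vt(dy),\qquad\eta(0)=0 .
\end{equation}
\end{thm}

\begin{proof}
Let $\cG\psi$ be the solution of \eqref{skeleton}, which exists and is unique by Lemma \ref{lem linear}. Proposition \ref{prop compact} gives (M1) and Proposition \ref{prop approx} gives (M2), so Theorem \ref{thm general} applies.
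\end{proof}

We begin with the linearized equation. For $x\in\U$ put
\[
\cB x=B(x,u^0)+B(u^0,x),\qquad\cA x=Ax+\cB x .
\]
Recall the basic result on the Stokes problem \cite[Chapter III, \S1]{Temam}. Let $J$ be a compact interval, $\eta_0\in H$ and $h\in L^2(J,V')+L^1(J,H)$. Then $\eta'+A\eta=h$ has exactly one solution in $C(J,H)\cap L^2(J,V)$ with initial value $\eta_0$. Its norm is at most $c_\nu$ times the sum of the norms of $\eta_0$ and $h$, where $c_\nu$ depends only on $\nu$.

\begin{lem}\label{lem linear}
For each $h\in L^2([0,T],V')+L^1([0,T],H)$ there is a unique $\eta=\cS h\in\U$ with $\eta(t)+\int_0^t\cA\eta\,ds=\int_0^th\,ds$ for all $t$. The linear operator $\cS$ is bounded. The operator $\Phi w=w-\cS\cA w$ is bounded on $\U$, and $z=\Phi w$ satisfies
\begin{equation}\label{Phi}
z(t)+\int_0^t\cA z\,ds=w(t),\qquad t\in[0,T].
\end{equation}
\end{lem}

\begin{proof}
A solution in $\U$ is continuous in $V'$ and c\`adl\`ag in $H$, hence continuous in $H$. By \eqref{B}, on every interval $J\subset[0,T]$,
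\begin{equation}\label{pert}
\|\cB x\|^2_{L^2(J,V')}\le16\,\sup_J|u^0|\;\|u^0\|_{L^2(J,V)}\;\sup_J|x|\;\|x\|_{L^2(J,V)} .
\end{equation}
Consider the map sending $x$ to the solution of $\eta'+A\eta=h-\cB x$ on $J$ with a given initial value. By \eqref{pert}, it is a contraction of $C(J,H)\cap L^2(J,V)$ with constant $\frac12$ once $\|u^0\|_{L^2(J,V)}$ is small enough. Finitely many such intervals, independent of $h$, cover $[0,T]$. Solving on them in turn gives existence, uniqueness and the boundedness of $\cS$.

By \eqref{pert} again, $\cA:\U\to L^2([0,T],V')$ is bounded, and so is $\Phi$. Finally, $\eta=\cS\cA w$ satisfies $\eta(t)=\int_0^t\cA(w-\eta)\,ds$, which is \eqref{Phi}.
\end{proof}

The same proof applies on $[0,t]$, so $(\cS h)(t)$ is a continuous function of $h|_{[0,t]}$.

Put $g_0(t,y)=G(u^0(t),y)$. By Condition A and \eqref{inL}, $|g_0|\in\cL$. In this notation $\cG\psi=\cS\big(\int_\X g_0\psi\,d\vt\big)$. We call $g:\X_T\to V$ \emph{simple} if
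\[
g=\sum_{j=1}^mv_j1_{Q_j},\qquad v_j\in V,\quad\vt_T(Q_j)<\infty .
\]
Simple functions are dense in $L^2(\vt_T;H)$, since $V$ is dense in $H$. For such a $g$ there is $c_g>0$ such that, for all real c\`adl\`ag functions $x_j$,
\begin{equation}\label{cg}
\en{\textstyle\sum_jv_jx_j}{T}\le c_g\max_j\sup_{t\le T}|x_j(t)| .
\end{equation}
Write $Q_j(s,t]=Q_j\cap((s,t]\times\X)$. The function $t\mapsto\vt_T(Q_j(0,t])$ is continuous, so
\begin{equation}\label{slab}
\vt_T(Q_j(s,t])\to0\quad\text{uniformly as }t-s\to0 .
\end{equation}
For $\psi\in L^2(\vt_T)$ define
\[
(J_g\psi)(t)=\int_0^t\!\int_\X g\psi\,d\vt_T=\sum_jv_j\int_{Q_j(0,t]}\psi\,d\vt_T .
\]
By \eqref{Phi} and uniqueness, $\Phi J_g\psi=\cS\big(\int_\X g\psi\,d\vt\big)$. The norm of $\int_\X(g-g_0)\psi\,d\vt$ in $L^1([0,T],H)$ is at most $\|g-g_0\|_2\|\psi\|_2$. Hence there is a constant $C>0$, independent of $g$ and fixed from now on, such that
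\begin{equation}\label{C}
\en{\Phi w}{T}\le C\en{w}{T},\qquad\en{\Phi J_g\psi-\cG\psi}{T}\le C\|g-g_0\|_2\|\psi\|_2 .
\end{equation}

\begin{prop}\label{prop compact}
The operator $\cG:L^2(\vt_T)\to\U$ is compact.
\end{prop}

\begin{proof}
By the Cauchy-Schwarz inequality and \eqref{slab}, the real functions $t\mapsto\int_{Q_j(0,t]}\psi\,d\vt_T$ with $\|\psi\|_2\le1$ are uniformly bounded and equicontinuous. So $J_g$ is compact, by the Arzel\`a-Ascoli theorem and \eqref{cg}. By \eqref{C}, $\cG$ is a limit in operator norm of compact operators $\Phi J_g$.
\end{proof}

We turn to (M2). We use It\^o's formula for the square of the norm \cite{GK} in the following form. Suppose that $R(t)=\int_0^th\,ds+W_t(F)$ has paths in $\U$, where $h$ is progressively measurable with paths in $L^2([0,T],V')$, and $F$ is predictable and $H$-valued with $\EE\|F\|_2^2<\infty$. Then, writing $R_-(s)=R(s-)$,
\begin{equation}\label{Ito}
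|R(t)|^2=2\int_0^t(h,R)\,ds+2W_t(\langle R_-,F\rangle)+\sigma^2\int_0^t\!\int_\X|F|^2\,dN .
\end{equation}

The next proposition is the only estimate for the nonlinear stochastic equation. It compares $Y^\e$ with the solution of the linearized equation driven by the finite-dimensional additive noise $W(g)=\sum_jv_jW(1_{Q_j})$.

\begin{prop}\label{prop energy}
Let $r>0$ and $\delta\in(0,1]$. There is $\alpha>0$ such that, for every simple $g$ with $\|g-g_0\|_2\le\alpha$, the event $\{\en{Y^\e-\Phi W(g)}{T}\ge\delta\}$ is $r$-rare.
\end{prop}

\begin{proof}
Set
\[
C_0=\exp\Big(\frac8\nu\int_0^T\|u^0\|^2dt\Big),\qquad\alpha=\frac{\delta^2}{C_0(4r+2)},
\]
and fix a simple $g$ with $\|g-g_0\|_2\le\alpha$. Write $Y=Y^\e$, $Z=\Phi W(g)$ and $R=Y-Z$. The process $Z$ is adapted, by the observation following Lemma \ref{lem linear}. Since $B(u^\e)-B(u^0)=a\cB Y+a^2B(Y)$, equations \eqref{NSE}, \eqref{SNSE} and \eqref{Phi} give
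\begin{equation}\label{R}
R(t)=-\int_0^t\big(\cA R+aB(Y)\big)ds+W_t(F),\qquad F(s,y)=G(u^\e(s-),y)-g(s,y).
\end{equation}

\smallskip
\textbf{Step 1. Localization.}
By \eqref{cg}, \eqref{C} and Lemma \ref{lem exp}(i) applied to each $1_{Q_j}$, there is $K>1$, independent of $\e$, such that
\[
\Omega_1=\{\en{Z}{T}\ge K-1\}
\]
is $r$-rare. Define the stopping time
\[
\tau=T\wedge\inf\{t\in[0,T]:\ \en{R}{t}\ge\delta\ \text{ or }\ \en{Y}{t}\ge K\}.
\]
Whatever the size of the jump at $\tau$, we have
\begin{equation}\label{stopped}
|R(s-)|\le1\ \text{ and }\ |Y(s-)|\le K\ \text{ for }0<s\le\tau,\qquad\int_0^\tau|Y|^2\|Y\|^2ds\le\frac{K^4}{\nu}.
\end{equation}
Fix $\kappa>0$ so small that $k=|g_0-g|+\kappa L_G$ satisfies $\|k\|_2\le2\alpha$. This function is deterministic, does not depend on $\e$, and belongs to $\cL$. Since $u^\e(s-)=u^0(s)+aY(s-)$, as soon as $aK\le\kappa$ we have
\[
|F|\le|g_0-g|+aKL_G\le k\qquad\text{on }(0,\tau]\times\X .
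\]
The predictable function $\phi^\e=1_{(0,\tau]}\langle R_-,F\rangle$ then satisfies $|\phi^\e|\le k$. By Lemma \ref{lem exp}, the events
\[
\Omega_2=\Big\{\sup_{t\le T}|W_t(\phi^\e)|\ge2r\alpha\Big\},\qquad\Omega_3=\Big\{\sigma^2\int k^2\,dN\ge\alpha\Big\}
\]
are $r$-rare. It remains to show that, for small $\e$, we have $\en{R}{T}<\delta$ a.s.\ outside $\Omega_1\cup\Omega_2\cup\Omega_3$.

\smallskip
\textbf{Step 2. The energy estimate.}
By \eqref{B}, $(\cA R,R)=\nu\|R\|^2-(B(R),u^0)$. Using \eqref{B} again and then Young's inequality,
\begin{align*}
-2\big(\cA R+aB(Y),R\big)
&\le-2\nu\|R\|^2+4\|R\|\big(\|u^0\|\,|R|+a|Y|\,\|Y\|\big)\\
&\le-\nu\|R\|^2+\frac8\nu\|u^0\|^2|R|^2+\frac{8a^2}\nu|Y|^2\|Y\|^2 .
\end{align*}
Apply \eqref{Ito} to \eqref{R} and use \eqref{stopped}. Outside $\Omega_2\cup\Omega_3$ we get, for all $t\le\tau$,
\[
|R(t)|^2+\nu\int_0^t\|R\|^2ds\le\frac{8a^2K^4}{\nu^2}+4r\alpha+\alpha+\frac8\nu\int_0^t\|u^0\|^2|R|^2ds .
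\]
For small $\e$ the first term on the right is less than $\alpha$. Gronwall's lemma then yields
\[
\en{R}{\tau}^2<C_0(4r+2)\alpha=\delta^2 .
\]
If we are also outside $\Omega_1$, then $\en{Y}{\tau}\le\en{R}{\tau}+\en{Z}{T}<K$. Thus neither threshold in the definition of $\tau$ is reached at time $\tau$. By right-continuity $\tau=T$, and so $\en{R}{T}<\delta$.
\end{proof}

\begin{prop}\label{prop approx}
Condition {\rm(M2)} holds.
\end{prop}

\begin{proof}
Fix $r>0$, $\delta\in(0,1]$ and a bounded $\psi\in L^2(\vt_T)$. It suffices to prove (M2) with $3\delta$ in place of $\delta$. Take $\alpha$ from Proposition \ref{prop energy}, and a simple $g$ with $\|g-g_0\|_2\le\min(\alpha,\delta/(Cr))$. Put $\beta=\delta/(2Cc_gr)$. By \eqref{slab}, there is a partition $0=t_0<\dots<t_n=T$ such that all the sets $Q_{ij}=Q_j(t_{i-1},t_i]$ satisfy $\vt_T(Q_{ij})\le\beta^2$.

Let $E$ be the span of $\psi$ and the functions $1_{Q_{ij}}$, and write $\xi=\xi^\e_E$. By Proposition \ref{prop energy}, \eqref{GE} and Lemma \ref{lem exp}(i), outside an $r$-rare event we have
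\begin{equation}\label{good}
\en{Y^\e-\Phi W(g)}{T}<\delta,\qquad\|\xi\|_2<r,\qquad\max_{i,j}\sup_{t\le T}|W_t(1_{Q_{ij}})|<r\beta .
\end{equation}
Now $W(g)-J_g\xi=\sum_jv_jx_j$, where
\[
x_j(t)=W_t(1_{Q_j})-\int_{Q_j(0,t]}\xi\,d\vt_T .
\]
By \eqref{xi} with $h=1_{Q_{ij}}$, each $x_j$ vanishes at every point of the partition. So when \eqref{good} holds, for $t_{i-1}<t\le t_i$,
\[
|x_j(t)|=|x_j(t)-x_j(t_{i-1})|\le|W_t(1_{Q_{ij}})|+\beta\|\xi\|_2\le2r\beta .
\]
Combining this with \eqref{cg} and \eqref{C}, we obtain
\begin{align*}
\en{Y^\e-\cG\xi}{T}
&\le\en{Y^\e-\Phi W(g)}{T}+\en{\Phi(W(g)-J_g\xi)}{T}+\en{\Phi J_g\xi-\cG\xi}{T}\\
&<\delta+2Cc_gr\beta+Cr\|g-g_0\|_2\le3\delta .\qedhere
\end{align*}
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm general} uses only that $F$ is closed and $O$ is open for the norm $\en{\cdot}{T}$. For measurable sets, both bounds in Theorem \ref{thm main} therefore hold with the uniform topology in place of the Skorokhod topology. Also, as in \cite{LSW}, the compactness of $V\subset H$ plays no role, and $e^{\gamma h^2}$ may be replaced by $e^{\gamma h}$ in Condition B, since this still implies \eqref{inL}.
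\end{rem}

\end{document}
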